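# Locally conformal symplectic non-squeezing by a small rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the non-squeezing theorem of Bertelson, Chakravarthy and Sandon for the locally conformal symplectic manifold $S^1\times\mathbb R^{2n}\times S^1$. A change of coordinates, a cut-off and a small unitary rotation turn any squeezing into a symplectic embedding of a round ball in $\mathbb C^{n+1}$ into a thinner cylinder, which Gromov's theorem forbids. The argument also covers cylindrical targets and all compactly supported lcs diffeomorphisms, and it reproves the contact non-squeezing theorem of Eliashberg, Kim and Polterovich.

## 1. Introduction

### The theorem

On any $\mathbb C^m$ let $\lambda=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$, so that $d\lambda$ is the standard symplectic form. Let $S^1=\mathbb R/\mathbb Z$ and $n\ge1$. On
$$M=S^1\times\mathbb C^n\times S^1,\qquad\text{with coordinates }(\theta,\zeta,z),$$
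put
$$\alpha=\lambda-dz,\qquad \omega=d\alpha+d\theta\wedge\alpha .$$
The form $\omega$ is locally conformal symplectic (lcs), with Lee form $-d\theta$. A *compactly supported lcs Hamiltonian diffeomorphism* is the time-one map of a compactly supported vector field $X_t$, $t\in[0,1]$, such that
$$\iota_{X_t}\omega=-dH_t-H_t\,d\theta \tag{1}$$
for a smooth family of functions $H_t$ on $M$.

The functions $H_t$ are then compactly supported too. Indeed, for large $|\zeta|$ equation (1) gives $\partial_\theta H_t=-H_t$, and periodicity in $\theta$ forces $H_t=0$.

Let $B^{2n}(R)\subset\mathbb C^n$ be the open ball of radius $R>0$.

**Theorem 1** (Bertelson–Chakravarthy–Sandon [BCS, Theorem 1.4]). *If $\pi R_2^2\le k\le\pi R_1^2$ for an integer $k$, then no compactly supported lcs Hamiltonian diffeomorphism $\varphi$ of $M$ satisfies*
$$\varphi\big(\overline{S^1\times B^{2n}(R_1)\times S^1}\big)\subset S^1\times B^{2n}(R_2)\times S^1 .$$

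### Previous work

Non-squeezing in $M$ was conjectured by Savelyev [Sav, Conjecture 1]. To my knowledge, the only proof of Theorem 1 is the one in [BCS]. It uses the existence and uniqueness theorems for generating functions quadratic at infinity to construct spectral selectors for lcs Hamiltonian diffeomorphisms. It establishes their continuity, monotonicity, duality and triangle inequality, and the conjugation invariance of their integer parts. It then defines an lcs capacity and computes it by comparison with the capacities of Sandon [San] and Viterbo [V].

The contact analogue in $\mathbb R^{2n}\times S^1$ is due to Eliashberg, Kim and Polterovich [EKP, Theorem 1.2], who used contact homology. Other proofs use generating functions [San], Rabinowitz Floer homology [AM], or a local version of symplectic homology [CU]. Chiu [C] and Fraser [F] extended the contact theorem to all balls with $\pi R^2\ge1$; see also [FSZ] and the survey [U]. We do not treat that non-integer range.

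### What is new

We prove the following stronger statement directly.

**Theorem 2.** *Let $k\ge1$ be an integer and let $D=\{\pi|\zeta|^2\le k\}\subset M$. No compactly supported lcs Hamiltonian diffeomorphism maps $D$ into $\{\pi|\zeta_1|^2<k\}$.*

Theorem 1 follows, because its source contains $D$ and its target lies in $\{\pi|\zeta_1|^2<k\}$. In Section 3 we also remove the word "Hamiltonian".

The main novelty is the proof. It constructs no invariant and uses no rigidity result from contact or lcs topology. Its only input is the following textbook theorem. In $\mathbb C^m$ write
$$B_c=\{v:\pi|v|^2<c\},\qquad Z_c=\{v:\pi|v_1|^2<c\}.$$

**Gromov's theorem** [G]. *If $B_b$ embeds symplectically into $Z_c$, then $b\le c$.*

This is less than the earlier proof assumes, since Gromov's theorem is already a corollary of the theory in [V] on which [BCS] builds. So that nothing has to be taken on trust, the appendix includes a classical proof of it.

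Gromov's theorem does not apply to the problem directly. In the symplectic cover of $M$, the domains in Theorem 1 become cones of infinite Gromov width, whatever their radii. The new idea is to turn this cover inside out, so that its small end becomes the *boundary* of the cylinder $Z_k\subset\mathbb C^{n+1}$. The cone over $D$ then becomes the inscribed round ball, which touches the cylinder along one circle. A squeezing makes the ball thinner near that circle, and a small rotation then detaches it from the cylinder.

Lifting to a symplectization and cutting off the Hamiltonian are standard devices; see for example [EKP, AM]. I know of no earlier deduction of either Theorem 1 or its contact analogue from Gromov's theorem.

## 2. Proof of Theorem 2

Suppose that $\varphi$, generated by $X_t$ and $H_t$ as in (1), maps $D$ into $\{\pi|\zeta_1|^2<k\}$. Since $D$ is compact, there is $a\in(0,k)$ with
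$$\varphi(D)\subset\{\pi|\zeta_1|^2\le a\}. \tag{2}$$

**Step 1: change coordinates.** Pass to the cover
$$W=\mathbb R\times\mathbb C^n\times\mathbb R/k\mathbb Z\longrightarrow M .$$
This is where we use that $k$ is an integer. Put $s=e^\theta$. On $W$ the form $\Omega=s\omega=d(s\alpha)$ is symplectic, and (1) reads $\iota_{X_t}\Omega=-d(sH_t)$. So the lift of $X_t$ is the ordinary Hamiltonian vector field of $sH_t$.

On $\{s<1\}\subset W$ introduce the coordinates
$$u=\sqrt{\frac{k(1-s)}{\pi}}\;e^{2\pi i z/k}\in\mathbb C,\qquad w=\sqrt s\,\zeta\in\mathbb C^n .$$
The map $(u,w)$ is a diffeomorphism from $\{s<1\}$ onto $Z_k\setminus\{u=0\}$, where $Z_k=\{\pi|u|^2<k\}\subset\mathbb C^{1+n}$. It is symplectic, because it pulls the form $\lambda$ of $\mathbb C^{1+n}$ back to
$$(1-s)\,dz+s\lambda=s\alpha+dz .$$
We identify the two sets, and extend $s$ to all of $Z_k$ by $s=1-\pi|u|^2/k$. Note that
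$$\pi|u|^2+\pi|w|^2=k+s\,(\pi|\zeta|^2-k). \tag{3}$$
Hence every point of $B_k\setminus\{u=0\}$ lies over $D$.

**Step 2: cut off.** Choose a smooth function $\chi$ with $\chi(s)=1$ for $s\le\frac12$ and $\chi(s)=0$ for $s\ge\frac34$. The Hamiltonian vector field of $\chi(s)\,sH_t$ equals $X_t$ on $\{s\le\frac12\}$, and its restriction to $\{s\ge\frac12\}$ has compact support. It is therefore bounded in the coordinates $(\theta,\zeta,z)$, so its time-one map $\Psi$ is a symplectomorphism of $W$.

The map $\Psi$ is the identity on $\{s\ge\frac34\}$. It thus preserves $\{s<1\}$ and extends by the identity across $\{u=0\}$ to a symplectomorphism
$$\Psi:Z_k\to Z_k .$$

Let $C$ be the maximum of $|d\theta(X_t)|$ on $M\times[0,1]$, and let $\delta=\frac12e^{-C}$. A trajectory of $X_t$ starting in $\{s<\delta\}$ stays in $\{s<\frac12\}$. So on $\{s<\delta\}$ the map $\Psi$ is a lift of $\varphi$. By (2) and (3), it sends $B_k\cap\{s<\delta\}$ to points where $\pi|w_1|^2\le as$, that is, into
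$$E=\Big\{\frac{\pi|u|^2}{k}+\frac{\pi|w_1|^2}{a}\le1\Big\}.$$
The rest of $B_k$ lies in $\overline{B_k}\cap\{\pi|u|^2\le k(1-\delta)\}$, which is a compact subset of $Z_k$. Let $K$ be the image of this compact set under $\Psi$. Then
$$\Psi(B_k)\subset E\cup K,\qquad K\subset Z_k\ \text{compact}. \tag{4}$$

**Step 3: rotate.** Consider the unitary, hence symplectic, map
$$U_\varepsilon(u,w)=(u\cos\varepsilon+w_1\sin\varepsilon,\ -u\sin\varepsilon+w_1\cos\varepsilon,\ w_2,\dots,w_n).$$
Fix $\varepsilon\in(0,\frac\pi2)$ so small that the compact set $U_\varepsilon(K)$ still lies in the open set $Z_k$. On $E$, the Cauchy–Schwarz inequality gives
$$\pi\,|u\cos\varepsilon+w_1\sin\varepsilon|^2\le k\cos^2\varepsilon+a\sin^2\varepsilon<k .$$
So $U_\varepsilon(K)$ and $U_\varepsilon(E)$ both lie in $Z_c$ for some $c<k$. By (4), $U_\varepsilon\circ\Psi$ is a symplectic embedding of $B_k$ into $Z_c$. This contradicts Gromov's theorem. $\square$

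This completes the proof of Theorems 1 and 2.

## 3. Two further consequences

An *lcs diffeomorphism* of $M$ is a diffeomorphism $\varphi$ with $\varphi^*\omega=e^g\omega$ for some function $g$. The introduction of [BCS] asks whether such maps can squeeze large balls. For compactly supported maps, in the range of Theorem 1, they cannot.

**Corollary 3.** *Theorem 2 holds for every compactly supported lcs diffeomorphism $\varphi$, whether or not it is isotopic to the identity.*

*Proof.* We use the standard commutator trick. Differentiate $\varphi^*\omega=e^g\omega$, using $d\omega=-d\theta\wedge\omega$. Since $\dim M\ge4$, wedging with $\omega$ is injective on 1-forms, and we get $\varphi^*d\theta=d\theta-dg$. It follows that if $(X_t,H_t)$ satisfies (1), then so does $(\varphi^*X_t,\ e^{-g}H_t\circ\varphi)$. The same holds for $\varphi^{-1}$. So $\varphi$ normalizes the group $\mathrm{Ham}^c$ of compactly supported lcs Hamiltonian diffeomorphisms.

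The Hamiltonian $H=y_1$ generates the vector field $-\partial_{x_1}-\frac12y_1\partial_z$, whose flow eventually moves $D$ off $\operatorname{supp}\varphi$. Cutting off $H$ outside a large compact set gives $T\in\mathrm{Ham}^c$ with $T(D)\cap\operatorname{supp}\varphi=\emptyset$. Then $(\varphi T^{-1}\varphi^{-1})\,T$ lies in $\mathrm{Ham}^c$ and agrees with $\varphi$ on $D$. Apply Theorem 2 to it. $\square$

**Corollary 4** ([EKP, Theorem 1.2]). *Let $k\ge1$ be an integer. No compactly supported contactomorphism $\phi$ of $(\mathbb C^n\times S^1,\ker\alpha)$ maps $\{\pi|\zeta|^2\le k\}$ into $\{\pi|\zeta_1|^2<k\}$.*

*Proof.* Write $\phi^*\alpha=e^g\alpha$. The map $(\theta,p)\mapsto(\theta-g(p),\phi(p))$ of $M$ has compact support and pulls $\omega$ back to $e^g\omega$. Apply Corollary 3. $\square$

## Appendix. A classical proof of Gromov's theorem

Nothing here is new, and a reader who knows Gromov's theorem can skip it. We follow Hofer and Zehnder [HZ, Chapter 3], truncating Fourier series so that the only topological input is Brouwer's no-retraction theorem.

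Suppose that $\psi:B_b\to Z_c$ is a symplectic embedding in $\mathbb C^m$ with $b>c$. After rescaling and decreasing $b$, we may assume that $c=1<b<2$ and that $\psi$ embeds a neighbourhood of $\overline{B_b}$ into $Z_1$. By compactness, there is $\kappa\in(0,\frac12)$ such that $\psi(\overline{B_b})\subset\{q<1\}$, where
$$q(v)=\pi|v_1|^2+\kappa\pi\big(|v_2|^2+\dots+|v_m|^2\big).$$
Fix $1<\mu<h<b$, and choose smooth functions $f,g$ on $[0,\infty)$ such that:

- $f=0$ near $0$, $f=h$ near $[b,\infty)$, and $0\le f'<1$;
- $g=h$ on $[0,1]$, $g'\le\mu$, and $g(r)\ge\mu r$ with equality for large $r$.

Set $G=f(\pi|\psi^{-1}|^2)$ on $\psi(B_b)$ and $G=g(q)$ elsewhere. Then $G$ is smooth and vanishes near $p=\psi(0)$. Moreover $G\ge\max(0,\mu q-\mu)$, and $G-\mu q$ has compact support.

For a loop $\gamma(t)=\sum_j\gamma_je^{2\pi ijt}$ put
$$\mathcal A(\gamma)=\int_\gamma\lambda-\int_0^1G(\gamma)\,dt=\pi\sum_jj|\gamma_j|^2-\int_0^1G(\gamma)\,dt .$$
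The $L^2$-gradient of $\mathcal A$ is $-i\dot\gamma-\nabla G(\gamma)$. Its zeros are the 1-periodic Hamiltonian orbits of $G$.

**Every 1-periodic orbit has $\mathcal A\le0$.** Since $G$ is constant near $\psi(\partial B_b)$, an orbit lies either inside or outside $\psi(B_b)$. Inside, it is the image under $\psi$ of a rotation with frequency $f'\in[0,1)$. So it is constant, and $\mathcal A=-G\le0$. Outside, $\mathcal A=q\,g'(q)-g(q)\le0$.

We now reach a contradiction by finding an orbit with $\mathcal A>0$.

**An a priori bound.** For $N\ge1$ let $V_N$ be the space of loops with $\gamma_j=0$ for $|j|>N$, and let $\nabla_N$ denote the $L^2$-gradient on $V_N$. The linear operator $L\gamma=-i\dot\gamma-\mu\nabla q(\gamma)$ multiplies the components of $\gamma_j$ by $2\pi(j-\mu)$ or $2\pi(j-\kappa\mu)$. Neither $\mu$ nor $\kappa\mu$ is an integer, and $\nabla(G-\mu q)$ is bounded. Hence
$$\|\gamma\|_{H^1}\le C_1\big(1+\|\nabla_N\mathcal A(\gamma)\|_{L^2}\big)\qquad(\gamma\in V_N), \tag{5}$$
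with $C_1$ independent of $N$.

**Two linked sets.** Split $V_N=V^-\oplus V^+$ into the modes $j\le0$ and $j>0$. For $\xi\in V^+$ put $\|\xi\|_*^2=\sum_jj|\xi_j|^2$. By Parseval and Cauchy–Schwarz,
$$\int_0^1|\xi|^4dt=\sum_r\Big|\sum_{j+l=r}\xi_j\otimes\xi_l\Big|^2\le\sum_{j,l\ge1}(j+l-1)|\xi_j|^2|\xi_l|^2\le\|\xi\|_*^4 .$$
We have $G(p+v)\le C_2|v|^4$ for some $C_2$, so $\mathcal A(p+\xi)\ge\pi\|\xi\|_*^2-C_2\|\xi\|_*^4$. Thus there are $\rho,\beta>0$, independent of $N$, such that
$$\mathcal A>2\beta\quad\text{on}\quad\Gamma=\{p+\xi:\ \xi\in V^+,\ \|\xi\|_*=\rho\}.$$

Let $\sigma(t)=(e^{2\pi it},0,\dots,0)$ and $P=V^-\oplus\mathbb R\sigma$. On $V^-$ we have $\mathcal A\le0$. On $P$ the operator $L$ is negative definite because $\mu>1$, and $\mathcal A(\gamma)\le\mu+\frac12\langle L\gamma,\gamma\rangle$. So a large half-ball $Q\subset V^-+[0,\infty)\sigma$ centred at $0$ satisfies $\mathcal A\le0$ on $\partial Q$ and contains $p+\rho\sigma$ in its interior.

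**A critical point.** Suppose that $\mathcal A|_{V_N}$ has no critical point in $\{\mathcal A\ge\beta\}$. By (5) and finite dimensionality, its gradient is bounded away from zero there. Take the unit negative gradient field, cut off so that it vanishes on $\{\mathcal A\le\beta\}$ and is unchanged on $\{\mathcal A\ge2\beta\}$. For large time its flow gives a continuous map $Q\to\{\mathcal A\le2\beta\}$ that fixes $\partial Q$ pointwise and misses $\Gamma$.

Compose this map with $\gamma^-+\gamma^+\mapsto\gamma^-+\|\gamma^+\|_*\,\sigma$. The result is a continuous map $Q\to P$ that fixes $\partial Q$ pointwise and misses the interior point $p+\rho\sigma$. Brouwer's theorem forbids this.

So for every $N$, the function $\mathcal A|_{V_N}$ has a critical point with $\mathcal A\ge\beta$. By (5), a subsequence of these loops converges weakly in $H^1$ and uniformly to a loop $\gamma$. Testing against trigonometric polynomials shows that $-i\dot\gamma=\nabla G(\gamma)$. The action passes to the limit, so $\mathcal A(\gamma)\ge\beta>0$. This is the required contradiction. $\square$
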